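\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[theorem]{Example}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\hX}{\widehat X}
\newcommand{\hy}{\widehat y}
\newcommand{\us}{\underline s}
\newcommand{\cv}{\rightsquigarrow}
\newcommand{\av}[1]{\langle #1\rangle_\e}

\title{Two-time-scale stochastic partial differential equations with stable noises: Homogenization and the limits of averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
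\maketitle

\begin{abstract}
This paper identifies the effective dynamics of fully coupled slow--fast stochastic partial differential equations (SPDEs) in which the heavy tails of the fast motion do not average out. The fast component is driven by a $\beta$-stable noise, possibly cylindrical, with any $\beta\in(0,2)$. It acts on the slow component through a term growing like $|y|^\gamma$, where $\gamma\le1$ and $\kappa=\beta/\gamma<2$. When this term has the critical amplitude $\e^{1/\kappa-1}$, the slow component converges in probability to the solution of an SPDE driven by the jumps of the fast noise. Each jump of the limit is the total displacement along a deterministic excursion of the coupled system. In general it follows neither the It\^o rule nor the Marcus rule. For the usual averaging problem with Lipschitz coefficients, the same method gives the leading stochastic correction. Averaging holds for $\kappa>1$, the deviations are $\kappa$-stable for $1<\kappa<2$, and averaging fails for $\kappa\le1$.
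\end{abstract}

\noindent\emph{Keywords:} averaging principle; homogenization; Marcus equation; stable process; stochastic partial differential equation.

\section{Introduction}

The theory of slow--fast systems with Gaussian noise has three levels. The first is the averaging principle; see Khasminskii \cite{K} and, for SPDEs, Cerrai and Freidlin \cite{CF}. The second describes the deviations from the averaged motion; see Cerrai \cite{C} and R\"ockner \emph{et al.} \cite{RXY}. The third is homogenization, or diffusion approximation, as developed by Papanicolaou \emph{et al.} \cite{PSV} and Pardoux and Veretennikov \cite{PV}. There a large centered fast forcing turns into a noise of order one in the slow equation.

For stable noise, most work concerns the first level. Bao \emph{et al.} \cite{BYY} proved strong averaging for SPDEs with cylindrical stable noises. They assumed a bounded slow drift and stability indices above one, and left the removal of both restrictions open. Sun \emph{et al.} \cite{SXX} and Sun and Xie \cite{SX} obtained the strong order $1-1/\beta$ for smooth coefficients. Boundedness was removed in \cite{SX} and by Li \emph{et al.} \cite{LSWX}. Multiplicative noise was treated by Yang and Yin \cite{YY} and by Lu and Zhao \cite{LZ}. Cheng \emph{et al.} \cite{CHZ} allowed indices below one in equations with rapidly oscillating drift.

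Much less is known at the other two levels. Thompson \emph{et al.} \cite{TKM} derived reduced equations with stable forcing by formal asymptotics. Zhang \emph{et al.} \cite{ZHWWD} showed that a bounded centered forcing of amplitude $\e^{-r}$, $r<1-1/\beta$, leaves no trace in the limit. Recently, Zhao \emph{et al.} \cite{ZLW} found stable and Gaussian limits in law for $\int_0^t(Y^\e(s))^q\,ds$, where $Y^\e$ is an autonomous scalar process with a power drift. Liu \emph{et al.} \cite{LJW} studied a related small-mass limit for wave equations with L\'evy noise. For deterministic fast dynamics that do not depend on the slow variable, Gottwald and Melbourne \cite{GM} and Chevyrev \emph{et al.} \cite{CFKM} obtained Marcus equations. Chevyrev \emph{et al.} \cite{CKM} then showed that the shape of the fast excursions can produce other limits. We know of no general homogenization theorem at the critical scaling, and no stable deviation theorem, for fully coupled systems with stable noise, even in finite dimensions.

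This paper proves both. The first part treats the critical forcing (Theorem \ref{main}). A large jump of the fast noise starts a short excursion, during which the slow variable moves by an amount of order one and changes the way the fast variable relaxes. The limit equation retains this feedback. The second part returns to the system of \cite{BYY}, with Lipschitz coefficients and arbitrary stability indices. Theorem \ref{second} identifies the leading correction to the averaged equation, and Corollary \ref{cor} shows where averaging ends. In contrast to the Gaussian theory, all these limits hold in probability on the original probability space.

There are three obstacles to the usual corrector method. The forcing has infinite variance and possibly no mean. The coefficients are not differentiable, the noise may be degenerate and the solutions are only mild, so there is no smooth corrector to which It\^o's formula applies. Finally, in the first part the error made by freezing the slow variable does not tend to zero. We freeze it nevertheless, following Khasminskii, over windows of length about $\e\log^2(1/\e)$. The frozen forcing is handled by the Clark--Ocone formula on Poisson space. The freezing error is bounded by a quadratic form in independent variables, of which only the diagonal survives. This confines the error to the excursions, where it can be computed. The principle that a stable limit is built from the summed responses to single large innovations is known for additive functionals; see Surgailis \cite{S} and, for a martingale approach, Jara \emph{et al.} \cite{JKO}.

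Section \ref{s2} contains the homogenization theorem, its proof and two examples. Section \ref{s3} deals with deviations and with the failure of averaging.

\section{SPDEs with a critical fast forcing}\label{s2}

Let $H$ and $G$ be real separable Hilbert spaces, possibly finite-dimensional, with norms $|\cdot|$. Fix $T>0$, $x_0\in H$ and $y_0\in G$. The sign $\lesssim$ hides a constant independent of $\e$, and $O_P$, $o_P$ denote orders in probability as $\e\to0$. We write $R^\e\cv R$ if
\[
|R^\e(t)-R(t)|\to0\ \text{ for each }t\in[0,T]\qquad\text{and}\qquad\int_0^T|R^\e-R|\,dt\to0,
\]
both in probability. ``In measure'' refers to $\PP\otimes dt$ on $\Omega\times[0,T]$.

\subsection{Formulation and main result}

Throughout the paper the fast equation is
\begin{equation}\label{fast}
dY^\e=\e^{-1}\{BY^\e+f(X^\e,Y^\e)\}\,dt+\e^{-1/\beta}\,dZ,\qquad Y^\e(0)=y_0 .
\end{equation}
The slow equation has linear part $A$ and noise $L$. The following assumptions are always in force.
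\begin{itemize}
\item[(A1)] $A\le0$ is self-adjoint on $H$ with compact resolvent. $B$ is self-adjoint on $G$ and $B\le-\mu_1<0$.
\item[(A2)] $N$ is a Poisson random measure on $\R\times(G\setminus\{0\})$ with intensity $dt\,\nu(dz)$. The measure $\nu$ is symmetric and $\nu(r\,\cdot)=r^{-\beta}\nu$ for $r>0$, where $\beta\in(0,2)$. For some $a\in[0,1)$, with $\|z\|:=|(-B)^{-a}z|$,
\[
\nu(\|z\|>1)<\infty,\qquad\int_0^1\nu(|e^{tB}z|>1)\,dt<\infty .
\]
$Z$ is the symmetric $\beta$-stable process with jump measure $N$, with values in the completion of $(G,\|\cdot\|)$.
\item[(A3)] $L$ is independent of $N$, and $w(t):=\int_0^te^{(t-s)A}dL(s)$ is a measurable $H$-valued process. There are $\theta\in(0,1]$ and events $E_n\in\sigma(L)$ with $\PP(E_n)\to1$ such that $\E[\one_{E_n}|w(t)-w(s)|]\le C_n|t-s|^\theta$ for $s,t\in[0,T+1]$.
\item[(A4)] $f:H\times G\to G$ is continuous, $|f(x,0)|\lesssim1+|x|$, and $|f(x,y)-f(x,y')|\le K_0|y-y'|$ with $0<K_0<\mu_1$.
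\end{itemize}
These assumptions include the cylindrical noises of \cite{BYY}; see Remark \ref{noises}.

A continuous map $\varphi:H\times G\to H$ has \emph{order} $\gamma\in(0,1]$ if
\[
|\varphi(x,y)-\varphi(x,y')|\le K\min\{|y-y'|,|y-y'|^\gamma\}.
\]
Lipschitz maps have order $1$, and bounded Lipschitz maps have every order. The \emph{profiles} of $f$ and $\varphi$, when they exist, are the pointwise limits
\[
f_\infty(x,y)=\lim_{r\to\infty}r^{-1}f(x,ry),\qquad\varphi_\infty(x,y)=\lim_{r\to\infty}r^{-\gamma}\varphi(x,ry).
\]
Given $\gamma$, put
\[
\kappa=\beta/\gamma,\qquad c=\infty\text{ if }\kappa>1,\quad c=1\text{ if }\kappa=1,\quad c=0\text{ if }\kappa<1 .
\]
For $\delta\in[0,\infty]$, let $Z^\delta$ be $Z$ without its jumps of size $\|z\|>\delta$, so that $Z^0=0$ and $Z^\infty=Z$. Set $N^\delta=N-\one_{\{\|z\|\le\delta\}}dt\,\nu(dz)$ and $\widetilde N=N^\infty$. Let $\pi^x_\delta$ be the invariant measure of the frozen equation $dY=\{BY+f(x,Y)\}dt+dZ^\delta$, constructed in Section \ref{s22}. Define
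\[
\bar\varphi(x)=\int\varphi(x,y)\,\pi_\infty^x(dy)\quad(\text{if }\kappa>1),\qquad
\av\varphi(x)=\int\varphi(x,y)\,\pi^x_{c\e^{-1/\beta}}(dy).
\]

In this section \eqref{fast} is coupled with
\begin{equation}\label{slow}
dX^\e=\bigl\{AX^\e+b(X^\e,Y^\e)+\e^{1/\kappa-1}[g(X^\e,Y^\e)-\av g(X^\e)]\bigr\}dt+dL,\qquad X^\e(0)=x_0,
\end{equation}
under the following assumption.
\begin{itemize}
\item[(A5)] $b$ is bounded and Lipschitz, $g$ has order $\gamma$, the profiles $f_\infty,g_\infty$ exist, and
\[
|f(x,y)-f(x',y)|+|g(x,y)-g(x',y)|\le K(|x-x'|\wedge1)(1+|y|)^\gamma .
\]
\end{itemize}
For $\kappa>1$ we have $\av g=\bar g$, the usual centering. For $\kappa<1$ the term $\e^{1/\kappa-1}\av g$ tends to zero uniformly and may be omitted. In all cases $\av g=0$ if $f$ and $g$ are odd in $y$.

The limit is described by the \emph{excursion system}
\begin{equation}\label{exc}
\dot\xi=g_\infty(\xi,\eta),\qquad\dot\eta=B\eta+f_\infty(\xi,\eta),\qquad\xi(0)=x,\quad\eta(0)=z,
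\end{equation}
and by its frozen version $\dot\eta_0=B\eta_0+f_\infty(x,\eta_0)$, $\eta_0(0)=z$. Put
\begin{equation}\label{J}
J(x,z)=\int_0^\infty g_\infty(\xi,\eta)\,dt=\xi(\infty)-x,\qquad J_0(x,z)=\int_0^\infty g_\infty(x,\eta_0)\,dt,
\end{equation}
\[
D(x)=\int\bigl\{J(x,z)\one_{\{\|z\|\le1\}}-J_0(x,z)\one_{\{\|z\|\le c\}}\bigr\}\nu(dz).
\]
By Lemma \ref{Lexc} below, $D$ is well defined and bounded when $\kappa<2$. The last assumption makes the limit equation well posed. Sufficient conditions for it are given in Remark \ref{drift}.
\begin{itemize}
\item[(A6)] $\bar b+D$ is Lipschitz.
\end{itemize}

\begin{theorem}\label{main}
Let \textup{(A1)--(A6)} hold with $\kappa<2$ and $\theta>1-1/\kappa$. Then the mild solution of \eqref{fast}, \eqref{slow} satisfies $X^\e\cv X^0$, where $X^0$ is the unique mild solution of
\begin{equation}\label{limit}
dX^0=\{AX^0+\bar b(X^0)+D(X^0)\}dt+dL+\int J(X^0(t-),z)\,N^1(dt,dz),\qquad X^0(0)=x_0 .
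\end{equation}
\end{theorem}

Here $X^0(t-)$ means $w(t)+(X^0-w)(t-)$. The condition on $\theta$ is automatic if $L$ is an $H$-valued L\'evy process.

The proof requires several lemmas. From now on $\kappa<2$, and $\e\to0$ along an arbitrary sequence. Conditioning on $E_n$ does not change the law of $N$, so we assume that (A3) holds with $E_n=\Omega$. The $\sigma$-field $\F_t$ is generated by the whole of $L$ and by the atoms of $N$ in $(0,t]$. We write $X,Y$ for $X^\e,Y^\e$.

\subsection{Estimates for the fast motion}\label{s22}

Put $\rho=\e^{1/\beta}$, so that $\rho^\gamma=\e^{1/\kappa}$. Put $\mu=\mu_1-K_0$ and
\[
f_\e(x,y)=\rho f(x,y/\rho),\qquad\varphi_\e(x,y)=\rho^\gamma\varphi(x,y/\rho).
\]
The process $y=\rho Y$ solves
\begin{equation}\label{scaled}
dy=\e^{-1}\{By+f_\e(x(t),y)\}dt+dZ
\end{equation}
with input $x(\cdot)=X$, and $\e^{1/\kappa-1}\varphi(X,Y)=\e^{-1}\varphi_\e(X,y)$. If $\varphi$ has order $\gamma$, then
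\begin{equation}\label{ylip}
|\varphi_\e(x,y)-\varphi_\e(x,y')|\le K\min\{|y-y'|^\gamma,\rho^{\gamma-1}|y-y'|\}.
\end{equation}
Under (A5) we also have $|f_\e(x,0)|\lesssim\rho$, $|g_\e(x,y)|\lesssim(\rho+|y|)^\gamma$ and
\begin{equation}\label{xlip}
\rho^{\gamma-1}|f_\e(x,y)-f_\e(x',y)|+|g_\e(x,y)-g_\e(x',y)|\le K(\rho+|y|)^\gamma(|x-x'|\wedge1).
\end{equation}

Let $y,y'$ solve equations of the form \eqref{scaled} after time $s$, with inputs $x,x'$. Let $v$ be the difference of their linear parts, that is, of the terms coming from the initial values and the noises. Gronwall's lemma gives
\begin{equation}\label{comp}
|y-y'|(t)\le|v(t)|+\frac1\e\int_s^te^{-\mu(t-u)/\e}\bigl\{K_0|v|+|f_\e(x,y)-f_\e(x',y)|\bigr\}(u)\,du .
\end{equation}
For equal inputs this has two consequences. A difference of initial values is contracted by the factor $e^{-\mu(t-s)/\e}$. Since $|e^{tB}z|\lesssim(1+t^{-a})e^{-\mu_1t}\|z\|$, an extra jump $z$ at time $u$ changes the solution at time $t>u$ by at most
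\begin{equation}\label{resp}
\|z\|\,\K((t-u)/\e),\qquad\K(t):=C(1+t^{-a})e^{-\mu t}.
\end{equation}
Both $\K$ and $\K^\gamma$ are integrable on $(0,\infty)$.

\begin{lemma}\label{Lexc}
Under \textup{(A5)}, system \eqref{exc} has a unique mild solution, and both integrands in \eqref{J} are bounded by $K\|z\|^\gamma\K(t)^\gamma$. Moreover, $|J-J_0|\lesssim\|z\|^{2\gamma}$. The maps $J_0(\cdot,z)$ and $J(\cdot,z)$ have Lipschitz constants $C\|z\|^\gamma$ and $C\|z\|^\gamma e^{C\|z\|^\gamma}$, respectively. The same holds for their integrands as maps into $L^1(0,\infty;H)$.
\end{lemma}

\begin{proof}
Let $\e\to0$ in \eqref{ylip} and \eqref{xlip}. The profiles vanish at $y=0$. The map $g_\infty$ is $\gamma$-H\"older in $y$ and $K|y|^\gamma$-Lipschitz in $x$. The map $f_\infty$ is $K_0$-Lipschitz in $y$. It is $K|y|$-Lipschitz in $x$ if $\gamma=1$, and independent of $x$ if $\gamma<1$. So \eqref{exc} is locally Lipschitz in the first case and triangular in the second. In both cases it is uniquely solvable, and $|\eta(t)|,|\eta_0(t)|\le\min\{|z|,\|z\|\K(t)\}$.

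Suppose that $\eta,\eta'$ start at $z$ and have inputs $\xi,\xi'$. By \eqref{comp},
\[
|g_\infty(\xi,\eta)-g_\infty(\xi',\eta')|(t)\lesssim\|z\|^\gamma\{\K(t)^\gamma+(1+t)e^{-\mu t}\}\sup_{s\le t}|\xi-\xi'|(s).
\]
Taking $\xi'\equiv x$ and using $|\xi-x|\lesssim\|z\|^\gamma$ bounds $J-J_0$. Two constant inputs give the Lipschitz bound for $J_0$. Two solutions of \eqref{exc} and Gronwall's lemma give the one for $J$.
\end{proof}

We use two facts about Poisson measures. The first is Mecke's formula \cite[Theorem 4.1]{LP2}: for measurable $\Phi\ge0$,
\[
\E\int\Phi(u,z,N)\,N(du,dz)=\iint\E\,\Phi(u,z,N+\delta_{(u,z)})\,du\,\nu(dz).
\]
The second is the Clark--Ocone formula. Let $\Phi$ be an integrable real or $H$-valued function of the atoms in a bounded time interval $I\subset(0,\infty)$. Put $\nabla_{u,z}\Phi=\Phi(N+\delta_{(u,z)})-\Phi(N)$, and assume $|\nabla_{u,z}\Phi|\le\Psi(z)$ with $\int\Psi\wedge\Psi^2\,d\nu<\infty$. Then
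\begin{equation}\label{CO}
\Phi=\E\Phi+\int_I\int\E[\nabla_{u,z}\Phi\mid\F_{u-}]\,\widetilde N(du,dz).
\end{equation}
For square integrable real $\Phi$ this is proved in \cite{LP1}. The stated form follows by truncating the coordinates of $\Phi$, which does not increase $|\nabla\Phi|$, and using dominated convergence.

For $k\in\mathbb Z$ let $I_k=(k\e,(k+1)\e]$ and
\[
W_k^\delta(t)=\int_{I_k\cap(-\infty,t]}e^{(t-u)B/\e}dZ^\delta(u),\qquad
\omega_k^\delta=\frac1\e\int_{k\e}^\infty e^{\mu(t/\e-k)}|W_k^\delta(t)|\,dt .
\]
For fixed $\delta$ the variables $\omega_k^\delta$ are i.i.d. We omit $\delta$ when $\delta=\infty$.

\begin{lemma}\label{Lomega}
Let $\delta\in[\rho,\infty]$. Then $\E(\omega_k^\delta)^p\lesssim\rho^p$ for $0<p<\beta$, and $\E(\omega_k^\delta)^p\lesssim\e\delta^{p-\beta}$ for $\beta<p\le2$.
\end{lemma}

\begin{proof}
First let $\e=\delta=1$. The integral
\[
\int_0^1\int_{\|z\|\le1}|e^{tB}z|\wedge|e^{tB}z|^2\,\nu(dz)\,dt
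\]
is finite. For $\beta>1$ this follows from homogeneity and the second condition in (A2). For $\beta\le1$, bound the integrand by $Ct^{-aq}\|z\|^q$ with $1<q\le2$ and $aq<1$. Hence $\sup_{t\le1}\E|W_0^1(t)|<\infty$. After time $1$, $W_0^1$ decays at rate $\mu_1>\mu$, so $\E\omega_0^1<\infty$. By scaling, $\E\omega_k^\rho=C\rho$ for every $\e$.

Now let $\rho\le\delta<\infty$. An extra atom $(u,z)$ changes $\omega_k^\delta$ by at most $C\|z\|\one_{\{\|z\|\le\delta\}}$. By the symmetry of $\nu$, the Cauchy--Schwarz inequality and $\e\nu(\|z\|>\rho)=C$,
\[
\E\omega_k^\delta\lesssim\rho+\e\int_{\rho<\|z\|\le\delta}\|z\|\,\nu(dz)\lesssim(\e\delta^{2-\beta})^{1/2}.
\]
By \eqref{CO} and It\^o's isometry, $\operatorname{Var}\omega_k^\delta\lesssim\e\delta^{2-\beta}$. This proves the case $p=2$.

For $\rho\le r\le\delta$ we get $\PP(\omega_k^\delta>r)\le\e\nu(\|z\|>r)+r^{-2}\E(\omega_k^r)^2\lesssim\e r^{-\beta}$. This bound is trivial for $r<\rho$. Together with Chebyshev's inequality it gives
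\[
\PP(\omega_k^\delta>r)\lesssim\e\min\{r^{-\beta},\delta^{2-\beta}r^{-2}\},\qquad r>0 .
\]
Integration in $r$ gives the remaining cases.
\end{proof}

Fix $\chi$ with $1/2<\chi<\min\{1,1/\kappa\}$. Lemma \ref{Lomega}, with $p=\gamma/\chi$ and Jensen's inequality, or with $p=\gamma$ when $\delta=c=\infty$, gives
\begin{equation}\label{chi}
\E(\omega_k^\delta)^\gamma\le C_\delta\,\e^\chi\qquad\text{for fixed }\delta<\infty\text{ and for }\delta=c .
\end{equation}
Define a majorant depending only on $N$ by
\[
\bar y(t)=\rho+\sum_{n\ge0}\Bigl\{|W_n(t)|+\frac1\e\int_0^te^{-\mu(t-u)/\e}|W_n(u)|\,du\Bigr\}.
\]
As in \eqref{comp}, a solution of \eqref{scaled} started from $0$ or $\rho y_0$ at a nonnegative multiple of $\e$ satisfies
\begin{equation}\label{major}
|y(t)|\lesssim\bar y(t)+\sup_u|f_\e(x(u),0)|,\qquad
\frac1\e\int_{I_k}\bar y\,dt\lesssim\rho+\sum_{n=0}^ke^{-\mu(k-n)}\omega_n=O_P(\rho),
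\end{equation}
uniformly in $k$. The same holds with $Z^c$ in place of $Z$. By Jensen's inequality, with $\mu'=\gamma\mu/2$,
\begin{equation}\label{mk}
\frac1\e\int_{I_k}\bar y^{\,\gamma}dt\lesssim m_k:=\sum_{n=0}^ke^{-\mu'(k-n)}\zeta_n,\qquad\zeta_n:=\e^\chi+\omega_n^\gamma .
\end{equation}

For $\delta\in\{c,\infty\}$ and fixed $x$, the equation
\[
\eta^x(t)=\sum_{n\in\mathbb Z}W_n^\delta(t)+\frac1\e\int_{-\infty}^te^{(t-u)B/\e}f_\e(x,\eta^x(u))\,du
\]
is a contraction in $L^1((-\infty,t_0],e^{\mu t/(2\e)}dt;G)$ for every $t_0$, with constant $K_0/(\mu_1-\mu/2)$. Its solution is stationary. The law of $\eta^x(0)/\rho$ is the invariant measure $\pi^x_{\delta/\rho}$, which is unique by \eqref{comp}. The bounds \eqref{major} hold for $\eta^x$ with sums over all integers $n\le k$. For $\delta=c$, stationarity and \eqref{chi} therefore give
\begin{equation}\label{stat}
\E|\eta^x(0)|^\gamma\lesssim|f_\e(x,0)|^\gamma+\e^\chi,\qquad\rho^\gamma\av\varphi(x)=\E\varphi_\e(x,\eta^x(0)).
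\end{equation}
Under (A5), it follows from \eqref{ylip}--\eqref{comp} and \eqref{stat} that
\begin{equation}\label{center}
\rho^\gamma|\av g(x)|\lesssim\e^\chi,\qquad\rho^\gamma|\av g(x)-\av g(x')|\lesssim\e^\chi|x-x'| .
\end{equation}

Both stochastic convolutions are a.s.\ integrable in time. After they are subtracted, \eqref{fast}, \eqref{slow} becomes a Volterra system with linear growth and time-integrable local Lipschitz constants. It thus has a unique adapted solution. Equation \eqref{limit} is well posed by (A6) and Lemma \ref{Lexc}, using Picard iteration between the jumps with $\|z\|>1$.

The next lemma is deterministic.

\begin{lemma}\label{Ldet}
Let $M<\infty$, $x\in H$, $z\in G$, and let $p_\e,q_\e\to0$ in $L^1(0,M)$.

\textup{(i)} Let $\varphi$ have order $\gamma$. Suppose that $f_\e(x_\e,y)\to f_\infty(x,y)$ and $\varphi_\e(x_\e,y)\to\varphi_\infty(x,y)$ for every $y$. If
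\[
\eta_\e(t)=e^{tB}z+q_\e(t)+\int_0^te^{(t-s)B}f_\e(x_\e,\eta_\e(s))\,ds,
\]
then $\varphi_\e(x_\e,\eta_\e)\to\varphi_\infty(x,\eta_0)$ in $L^1(0,M)$.

\textup{(ii)} Assume \textup{(A5)} and $x_\e\to x$. Let $\eta_\e$ solve the same equation with $x_\e$ replaced by $\xi_\e(s)$, where
\[
\xi_\e(t)=x_\e+p_\e(t)+\int_0^te^{\e(t-s)A}g_\e(\xi_\e(s),\eta_\e(s))\,ds .
\]
Then $g_\e(\xi_\e,\eta_\e)\to g_\infty(\xi,\eta)$ in $L^1(0,M)$.
\end{lemma}

\begin{proof}
(i) By dominated convergence, $f_\e(x_\e,\eta_0)\to f_\infty(x,\eta_0)$ and $\varphi_\e(x_\e,\eta_0)\to\varphi_\infty(x,\eta_0)$ in $L^1$. Gronwall's lemma gives $\eta_\e\to\eta_0$ in $L^1$, and \eqref{ylip} finishes the proof.

(ii) Put $u=|\xi_\e-\xi|$ and $v=|\eta_\e-\eta|$. As $|\eta|\le|z|$,
\begin{align*}
|f_\e(\xi_\e,\eta_\e)-f_\e(\xi,\eta)|&\le K_0v+K\rho^{1-\gamma}(\rho+|z|)^\gamma(u\wedge1),\\
|g_\e(\xi_\e,\eta_\e)-g_\e(\xi,\eta)|&\le Kv^\gamma+K(\rho+|z|)^\gamma u .
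\end{align*}
Along the fixed path $(\xi,\eta)$, the functions $f_\e-f_\infty$, $g_\e-g_\infty$ and $\int_0^t(e^{\e(t-s)A}-1)g_\infty\,ds$ tend to zero in $L^1$. If $\gamma=1$, Gronwall's lemma gives $u+v\to0$ in $L^1$. If $\gamma<1$, it gives first $v\to0$ and then $u\to0$. The second inequality above completes the proof.
\end{proof}

Under (A5) the limits in Lemma \ref{Ldet} are continuous in $x$, by Lemma \ref{Lexc}. So the convergence is uniform for $x$ in a compact set. The lemma therefore applies, in probability, to random $x_\e$ with tight laws and random $p_\e,q_\e\to0$, with the limit evaluated at $x=x_\e$.

\subsection{The forcing with a frozen slow variable}

Put $\ell=\lceil\log^2(1/\e)\rceil$, $h=\ell\e$, $\Delta_i=(ih,(i+1)h]$ and $t_i=((i-1)h)^+$ for $i\ge0$. Given an adapted process $X$, let $y_i$ solve \eqref{scaled} after time $t_i$, with constant input $X(t_i)$ and $y_i(t_i)=0$. For $s\in\Delta_i$ write
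\[
\us=t_i,\qquad\hX(s)=X(t_i),\qquad\hy(s)=y_i(s).
\]
Call a random variable \emph{polynomially bounded} if it is $O_P(\e^{-n})$ for some $n$. Its product with $e^{-\mu'\ell}$ is then $o_P(\e^n)$ for every $n$. Let $\Lambda=(1-A)^{1/4}$, so that $|\Lambda e^{tA}x|\lesssim t^{-1/4}|x|$ for $t\le T$.

\begin{lemma}\label{Lfrozen}
Let $\varphi$ have order $\gamma$, with $\kappa<2$. Let $X=X^\e$ be adapted, with $X(0)=x_0$ and with $\max_{t_i\le T}|X(t_i)|$ polynomially bounded. Put
\[
F(t)=\frac1\e\int_0^te^{(t-s)A}\bigl\{\varphi_\e(\hX(s),\hy(s))-\rho^\gamma\av\varphi(\hX(s))\bigr\}ds .
\]

\textup{(i)} $F(t)=O_P(1)$ for each $t$, and $\int_0^T|\Lambda F|\,dt=O_P(1)$.

\textup{(ii)} Assume one of the following:
\begin{itemize}
\item \textup{(A5)} holds, $\varphi=g$, and the laws of $\hX$ under $\PP\otimes dt$ are tight;
\item $f$ and $\varphi$ are globally Lipschitz and have profiles, and $\rho^\gamma\hX\to0$ in measure.
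\end{itemize}
Then, with $J_0$ defined from $\varphi_\infty$ as in \eqref{J},
\[
F(t)-\int_0^t\int e^{(t-u)A}J_0(\hX(u),z)\,N^c(du,dz)\cv0 .
\]
\end{lemma}

\begin{proof}
Construct $\hy^{\,c}$ like $\hy$, from the same $\hX$ but with noise $Z^c$. Construct $\hy^{\,u,z}$ in the same way after adding to $Z^c$ a jump $z$ at time $u$. The response to this jump is
\[
\Gamma_t(u,z)=\frac1\e\int_u^te^{(t-s)A}\bigl\{\varphi_\e(\hX,\hy^{\,u,z})-\varphi_\e(\hX,\hy^{\,c})\bigr\}(s)\,ds .
\]
By \eqref{ylip} and \eqref{resp}, the expression in braces is bounded by $K\|z\|^\gamma\K((s-u)/\e)^\gamma$. Hence $|\Gamma_t(u,z)|\lesssim\|z\|^\gamma$. The expression vanishes unless $\us\le u$, so for a.e.\ $u$ the response depends only on $Z^c$ and on $X$ before time $u$.

Write $F=F_1+F_2+F_3$, according to the integrands
\[
\varphi_\e(\hX,\hy)-\varphi_\e(\hX,\hy^{\,c}),\qquad\varphi_\e(\hX,\hy^{\,c})-\mathcal M,\qquad\mathcal M-\rho^\gamma\av\varphi(\hX),
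\]
where $\mathcal M(s)=\E[\varphi_\e(\hX(s),\hy^{\,c}(s))\mid\F_{\us}]$.

\emph{Step 1: the bias $F_3$.} Compare the frozen solution with the stationary one. By \eqref{stat}, the third integrand is bounded by
\[
Ce^{-\gamma\mu(s-\us)/\e}\,\e^\chi(1+|\hX(s)|)^\gamma .
\]
For $s\le h$ we have $\hX(s)=x_0$, and for $s>h$ we have $s-\us\ge\ell\e$. So its $L^1(0,T)$ norm is $O_P(\e^{1+\chi})$. Thus $\sup_t|F_3(t)|+\int_0^T|\Lambda F_3|\,dt=o_P(1)$.

\emph{Step 2: the uncompensated jumps $F_1$.} Enumerate as $(u_n,z_n)$ the atoms in $(0,T]$ with $\|z_n\|>c$. By the choice of $c$, $\sum_n\|z_n\|^\gamma<\infty$ a.s., and $Z-Z^c$ is the sum of these jumps. Add them to $Z^c$ one at a time, keeping $\hX$ fixed. This expands the first integrand in a series, convergent in $L^1(0,T)$, whose $n$th term has norm at most $C\e\|z_n\|^\gamma$. The bounds in (i) follow for $F_1$.

The $n$th term is affected only by atoms within distance $2h$ of $u_n$. For fixed $n$ and small $\e$, its contribution to $F_1(t)$ is therefore $\Gamma_t(u_n,z_n)\one_{\{u_n\le t\}}$. By dominated convergence for series,
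\begin{equation}\label{F1}
\sup_{t\le T}\Bigl|F_1(t)-\int_0^t\int_{\|z\|>c}\Gamma_t(u,z)\,N(du,dz)\Bigr|\to0\quad\text{a.s.}
\end{equation}

\emph{Step 3: the compensated jumps $F_2$.} Consider $\e^{-1}\int_{\Delta_i\cap[0,t]}e^{(t-s)A}\varphi_\e(\hX,\hy^{\,c})\,ds$. Given $\F_{t_i}$, it is a function of the jumps of $Z^c$ in $(t_i,(i+1)h]$, and it is integrable by \eqref{chi} and \eqref{major}. Formula \eqref{CO} applies with $\Psi(z)=C\|z\|^\gamma\one_{\{\|z\|\le c\}}$, because
\begin{equation}\label{nuint}
\int_{\|z\|\le1}\|z\|^{2\gamma}\nu(dz)+\int_{1<\|z\|\le c}\|z\|^\gamma\nu(dz)<\infty .
\end{equation}
Summing over $i$, we obtain
\begin{equation}\label{F2}
F_2(t)=\int_0^t\int_{\|z\|\le c}\E[\Gamma_t(u,z)\mid\F_{u-}]\,\widetilde N(du,dz).
\end{equation}
Moreover,
\[
|\Lambda\Gamma_t(u,z)|\lesssim\|z\|^\gamma\cdot\frac1\e\int_u^t(t-s)^{-1/4}\K((s-u)/\e)^\gamma\,ds .
\]
By Young's inequality the last factor is bounded in $L^2((0,t),du)$, uniformly in $\e$ and $t$. Use It\^o's isometry for $\|z\|\le1$ and the $L^1$ bound for $\|z\|>1$. With \eqref{nuint}, this gives $\sup_t\E|\Lambda F_2(t)|\lesssim1$, and (i) is proved.

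\emph{Step 4: the limit of the response.} We claim that, for fixed $t$ and $z$,
\begin{equation}\label{Gam}
\Gamma_t(u,z)-e^{(t-u)A}J_0(\hX(u),z)\to0\quad\text{in measure on }\Omega\times(0,t).
\end{equation}
Fix $M$. The times $s>u+M\e$ in $\Gamma_t$, and the times beyond $M$ in $J_0$, contribute at most $C\|z\|^\gamma\int_M^\infty\K^\gamma$. Outside a set of $u$ of length $O(M/\ell)$, the interval $[u,u+M\e]$ lies in $(0,t)$ and in a single $\Delta_i$. For such $u$, the functions $\hy^{\,u,z}(u+\e\,\cdot)$ and $\hy^{\,c}(u+\e\,\cdot)$ solve the equation of Lemma \ref{Ldet}(i) with initial vectors $z$ and $0$, respectively. In both cases $x_\e=\hX(u)$ and
\[
q_\e(r)=\hy^{\,c}(u+\e r)-\int_0^re^{(r-v)B}f_\e(x_\e,\hy^{\,c}(u+\e v))\,dv .
\]
By \eqref{major}, the $L^1(0,M)$ norm of $q_\e$ is $O_P(\rho)+O(\rho|x_\e|)$, which tends to zero in measure.

Under the first hypothesis of (ii), Lemma \ref{Ldet}(i) applies by tightness. Under the second, the profiles do not depend on $x$, and replacing $x_\e$ by $0$ changes $f_\e$ and $\varphi_\e$ by $O(\rho^\gamma|x_\e|)$. So it applies with $x=0$. For the initial vector $0$ the limit in that lemma is zero. Finally, $e^{(t-u-\e r)A}\to e^{(t-u)A}$ in operator norm, uniformly in $r\le M$. Letting $\e\to0$ and then $M\to\infty$ proves \eqref{Gam}.

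The difference in \eqref{Gam} is bounded by $C\|z\|^\gamma$. We may therefore replace $\Gamma_t$ by $e^{(t-u)A}J_0(\hX(u),z)$ in \eqref{F2}, by the two bounds of Step 3 and dominated convergence. Note here that $\hX(u)$ is $\F_{u-}$-measurable.

In \eqref{F1}, it suffices to treat the atoms with $c<\|z\|\le R$ for each fixed $R$, since larger ones occur with probability $O(R^{-\beta})$. Adding such an atom at time $u$ changes neither $Z^c$ nor the past of $X$. Mecke's formula and $\int_{c<\|z\|\le R}\|z\|^\gamma\nu(dz)<\infty$ then justify the same replacement. In both cases the expected error is bounded uniformly in $t$, so its integral over $[0,T]$ also tends to zero.
\end{proof}

\subsection{The feedback of the slow variable}

We begin with a deterministic bound. Let $V(t)=e^{tA}x_0+\int_0^te^{(t-s)A}P(s)\,ds$ with $P$ integrable. By the spectral theorem, $e^{(r+r')A}-e^{rA}$ has operator norm at most $\min\{1,r'/r\}$. As $s-\us\le2h$, it follows that
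\begin{equation}\label{osc}
\sup_{u\in[\us,s]}|V(u)-V(\us)|\lesssim\frac h{h+s}+\int_0^s\frac h{h+s-v}|P(v)|\,dv .
\end{equation}

For the rest of this section, assume the hypotheses of Theorem \ref{main}. Since $\theta>1-1/\kappa$, we can choose $\chi$ so that in addition $\chi+\theta>1$. Let $V=X-w$, so that $P$ is the nonlinear drift in \eqref{slow}. By \eqref{mk} and \eqref{center}, $\int_{I_k}|P|\,ds\lesssim m_k$. Put $\psi_n=\ell/(\ell+|n|)$ and note that $\psi_n\le(1+|n'|)\psi_{n+n'}$. For $s\in I_k$, the right side of \eqref{osc} is therefore at most a constant times
\begin{equation}\label{ok}
\sigma_k:=\psi_k+\sum_{l=0}^k\psi_{k-l}\zeta_l .
\end{equation}
Let $\Omega_R$ be the event that no atom in $[0,T+1]$ has $\|z\|>R$. Then $\PP(\Omega_R)\to1$ as $R\to\infty$, and $\omega_k=\omega_k^R$ on $\Omega_R$. Sums over $k$ run over $0\le k\le T/\e$. In particular $\sum_k\psi_k\lesssim\ell^2$, and \eqref{chi} gives
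\begin{equation}\label{Eok}
\E[\one_{\Omega_R}\sigma_k]\le\psi_k+C_R\,\e^\chi\ell^2 .
\end{equation}

Let $W=\sum_{n\ge0}W_n$. Truncating at level $r$ and using (A2), we have
\begin{equation}\label{tail}
\PP(|W(t)|>r)\lesssim\int_0^\infty\nu(|e^{sB/\e}z|>r)\,ds\lesssim\e r^{-\beta}.
\end{equation}
With the mild formulas, \eqref{major} and (A3), this shows that $\max_i|y(t_i)|$ and $\max_i|X(t_i)|$ are polynomially bounded.

The freezing error is
\[
\mathcal R(s)=\e^{-1}\{g_\e(X(s),y(s))-g_\e(\hX(s),\hy(s))\}.
\]

\begin{lemma}\label{Lfeed}
There are random variables $e_k\ge0$ with $\sum_ke_k=o_P(1)$ such that
\begin{equation}\label{diag}
\int_{I_k}|\mathcal R|\,ds\lesssim e_k+\sum_{n=0}^ke^{-\mu'(k-n)}\omega_n^{2\gamma}.
\end{equation}
Moreover, $\e^{\chi-1}\int_0^T|X-\hX|\,ds=o_P(1)$, and $\rho^{-1}|y(s)-\hy(s)|=o_P(1)$ for each $s\in(0,T]$.
\end{lemma}

\begin{proof}
By \eqref{ylip}--\eqref{comp},
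\begin{align}
\e|\mathcal R(s)|&\lesssim\bar y(s)^\gamma|X(s)-X(\us)|+\rho^{\gamma-1}|y(s)-\hy(s)|,\label{r1}\\
\rho^{\gamma-1}|y(s)-\hy(s)|&\lesssim\rho^{\gamma-1}e^{-\mu(s-\us)/\e}|y(\us)|+\frac1\e\int_{\us}^se^{-\mu(s-u)/\e}\,\bar y(u)^\gamma|X(u)-X(\us)|\,du .\label{r2}
\end{align}
The term containing $y(\us)$ contributes $O_P(\rho^\gamma)$ to $\int|\mathcal R|$. Indeed, $y(\us)=\rho y_0$ for $s\le h$, and the exponential is at most $e^{-\mu\ell}$ for $s>h$.

In the other terms split $X=w+V$. By \eqref{mk},
\[
\frac1\e\int_0^se^{-\mu(s-u)/\e}\,\bar y(u)^\gamma\,du\lesssim m_k,\qquad s\in I_k .
\]
The weight $\bar y$ depends only on $N$, and $\E[|w(u)-w(\us)|\mid N]\lesssim h^\theta$. Hence the total contribution of $w$ to $\int|\mathcal R|$ has expectation on $\Omega_R$ at most $C_Rh^\theta\e^{\chi-1}$, which tends to zero.

The contribution of $V$ to $\int_{I_k}|\mathcal R|$ is at most a constant times
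\[
m_k\sigma_k=m_k\psi_k+\sum_{n,l\le k}e^{-\mu'(k-n)}\psi_{k-l}\,\zeta_n\zeta_l .
\]
For $n\ne l$, independence gives $\E[\one_{\Omega_R}\zeta_n\zeta_l]\le C_R\e^{2\chi}$. So $m_k\psi_k$ and the terms with $n\ne l$, summed over $k$, have expectation on $\Omega_R$ at most $C_R(\e^\chi+\e^{2\chi-1})\ell^2$. This tends to zero because $\chi>1/2$. For $n=l$ use $\psi_{k-l}\le1$ and $\zeta_n^2\le2\e^{2\chi}+2\omega_n^{2\gamma}$. This proves \eqref{diag}.

Next, (A3) and \eqref{Eok} give $\E[\one_{\Omega_R}\int_0^T|X-\hX|\,ds]\le C_R(h^\theta+\e^\chi\ell^2)$, which is $o(\e^{1-\chi})$.

Finally, fix $s>0$ and divide \eqref{r2} by $\rho^\gamma$. The first term is $o_P(1)$. In the integral, the weight $\e^{-1}e^{-\mu(s-u)/\e}(\bar y(u)/\rho)^\gamma$ has total mass $O_P(1)$, by Lemma \ref{Lomega} and \eqref{major}. The increments of $V$ are $o_P(1)$ uniformly in $u$, by \eqref{Eok}. Those of $w$ have conditional mean $O(h^\theta)$ given $N$. So the integral is $o_P(1)$.
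\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: decomposition and tightness.} Let $F$ be as in Lemma \ref{Lfrozen} with $\varphi=g$. Then
\begin{equation}\label{dec}
V(t)=e^{tA}x_0+\int_0^te^{(t-s)A}\{b(X,Y)+\mathcal R+\mathcal R'\}\,ds+F(t),
\end{equation}
where $\mathcal R'=\e^{-1}\rho^\gamma\{\av g(\hX)-\av g(X)\}$. By \eqref{center} and Lemma \ref{Lfeed}, $\int_0^T|\mathcal R'|\,ds=o_P(1)$. Since $\beta<2\gamma\le2$, Lemma \ref{Lomega} gives
\begin{equation}\label{sq}
\E\sum_k(\omega_k^\delta)^{2\gamma}\lesssim\delta^{2\gamma-\beta},\qquad\rho\le\delta<\infty .
\end{equation}
Taking $\delta=R$ on $\Omega_R$, we find $\sum_k\omega_k^{2\gamma}=O_P(1)$, and hence $\int_0^T|\mathcal R|\,ds=O_P(1)$.

By \eqref{dec} and Lemma \ref{Lfrozen}(i), $\int_0^T|\Lambda V|\,dt=O_P(1)$. The operator $\Lambda^{-1}$ is compact and $w$ does not depend on $\e$, so the laws of $X$ under $\PP\otimes dt$ are tight. Since $\hX-X\to0$ in measure, so are those of $\hX$. Thus Lemma \ref{Lfrozen}(ii) applies to $F$.

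\emph{Step 2: the regular drift.} By Lemma \ref{Lfeed} and bounded convergence,
\[
\int_0^T|b(X,Y)-b(\hX,\hy/\rho)|\,ds=o_P(1).
\]
The map $b$ has order $\gamma'$ for any $\gamma'\in(\beta/2,\beta\wedge1)$. Apply Lemma \ref{Lfrozen}(i) to $b$ with this order, and multiply by $\e^{1-\gamma'/\beta}$. We obtain
\begin{equation}\label{bterm}
\int_0^te^{(t-s)A}\{b(X,Y)-\bar b(\hX)\}\,ds\cv0 .
\end{equation}

\emph{Step 3: the limit of the freezing error.} We show that
\begin{equation}\label{rterm}
\int_0^te^{(t-s)A}\mathcal R(s)\,ds-\int_0^t\int e^{(t-u)A}(J-J_0)(\hX(u),z)\,N(du,dz)\cv0 .
\end{equation}
The supremum over $t$ of each term is $O_P(1)$, so it suffices to treat a fixed $t$.

Fix $\delta>0$ and $M>1$. Let $\mathcal O$ be the union of the intervals $[u-\e,u+M\e]$ over the finitely many atoms $(u,z)$ in $[0,T+1]$ with $\|z\|>\delta$. If $I_n$ contains no such atom, then $\omega_n=\omega_n^\delta$. If it contains one, and $I_k\not\subset\mathcal O$ for some $k\ge n$, then $k-n>M-1$. Hence \eqref{diag} yields
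\begin{equation}\label{outside}
\int_{[0,T]\setminus\mathcal O}|\mathcal R|\,ds\lesssim\sum_ke_k+\sum_n(\omega_n^\delta)^{2\gamma}+e^{-\mu'M}\sum_n\omega_n^{2\gamma}.
\end{equation}
Let $J^M,J_0^M$ be the integrals in \eqref{J} taken over $(0,M)$. We claim that, simultaneously for all atoms with $u<t$ and $\|z\|>\delta$,
\begin{equation}\label{atom}
\int_{u-\e}^{u+M\e}e^{(t-s)A}\mathcal R(s)\,ds-e^{(t-u)A}(J^M-J_0^M)(\hX(u),z)=o_P(1).
\end{equation}

By Mecke's formula, it suffices to fix $z$, add an atom $(u,z)$ to $N$, and prove convergence in measure with respect to $\PP\otimes du$. The added atom does not affect the solution before time $u$. In particular, $x_\e:=\hX(u)$ has tight laws. In the rest of this argument, $\bar y$ and $\sigma_k$ refer to the noise without the added atom. The integral over $[u-\e,u]$ is bounded by $C\e^{-1}\int_{u-\e}^u\bar y^{\,\gamma}ds=o_P(1)$. As before, we may assume that $[u,u+M\e]$ lies in a single $\Delta_i$.

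The functions $\xi_\e(r)=X(u+\e r)$ and $\eta_\e(r)=y(u+\e r)$ solve the system of Lemma \ref{Ldet}(ii). By \eqref{center} and the boundedness of $b$,
\[
p_\e(r)=w(u+\e r)-w(t_i)+e^{\e rA}V(u)-V(t_i)+O(M\e^\chi).
\]
Inequality \eqref{osc}, applied to $P\one_{[0,u]}$, bounds $|e^{\e rA}V(u)-V(t_i)|$ by $C\sigma_k$, where $u\in I_k$. So the $L^1(0,M)$ norm of $p_\e$ is $o_P(1)$, by (A3) and \eqref{Eok}. The term $q_\e$ is determined by $y(u-)$ and the original noise after time $u$, so it is the same with or without the added atom. Expressing it through the solution without that atom, as in Step 4 of Lemma \ref{Lfrozen}, shows that its $L^1(0,M)$ norm is $O_P(\rho)$.

Lemma \ref{Ldet}(ii) now identifies the contribution of $g_\e(X,y)$ as $J^M(x_\e,z)$. In the same way, Lemma \ref{Ldet}(i) identifies that of $g_\e(\hX,\hy)$ as $J_0^M(x_\e,z)$. Since $e^{(t-u-\e r)A}\to e^{(t-u)A}$ in operator norm, \eqref{atom} follows.

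Almost surely, for small $\e$, the intervals forming $\mathcal O$ are disjoint and contain neither $0$ nor $t$. By Lemma \ref{Lexc}, $|J-J^M|+|J_0-J_0^M|\lesssim\|z\|^\gamma\int_M^\infty\K^\gamma$. By the same lemma, the sum of $|J-J_0|$ over the atoms with $\|z\|\le\delta$ has mean $O(\delta^{2\gamma-\beta})$. Combine these facts with \eqref{sq}, \eqref{outside} and \eqref{atom}. Letting $\e\to0$, then $M\to\infty$, then $\delta\to0$ proves \eqref{rterm}.

\emph{Step 4: conclusion.} By the definition of $D$,
\[
\int J_0\,N^c(dt,dz)+\int(J-J_0)\,N(dt,dz)=\int J\,N^1(dt,dz)+D\,dt .
\]
Insert \eqref{bterm}, \eqref{rterm} and Lemma \ref{Lfrozen}(ii) into \eqref{dec}. This gives
\begin{align*}
X(t)={}&e^{tA}x_0+w(t)+\int_0^te^{(t-s)A}(\bar b+D)(\hX(s))\,ds\\
&+\int_0^t\int e^{(t-s)A}J(\hX(s),z)\,N^1(ds,dz)+\mathcal E(t),\qquad\mathcal E\cv0 .
\end{align*}
Let $\tau_R$ be the first time of an atom with $\|z\|>R$, where $R\ge1$. Before $\tau_R$, the jump term is the sum of $\int_{\|z\|\le R}J\,\widetilde N$ and the drift $\int_{1<\|z\|\le R}J\,d\nu$. By (A6) and Lemma \ref{Lexc}, the total drift is bounded and Lipschitz. So is $x\mapsto J(x,\cdot)$, as a map into $L^2(\{\|z\|\le R\},\nu;H)$. Subtract \eqref{limit} and use It\^o's isometry:
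\begin{equation}\label{stab}
\E[\one_{\{t<\tau_R\}}|X-X^0-\mathcal E|^2(t)]\le C_R\int_0^t\E[\one_{\{s<\tau_R\}}(|\hX-X^0|(s)\wedge1)^2]\,ds .
\end{equation}
Thus $v_\e(t)=\E[\one_{\{t<\tau_R\}}(|X-X^0|(t)\wedge1)^2]$ satisfies
\[
v_\e(t)\le2\E(|\mathcal E(t)|\wedge1)^2+C_R\int_0^T\E(|X-\hX|\wedge1)^2\,ds+C_R\int_0^tv_\e(s)\,ds .
\]
Gronwall's lemma and bounded convergence give $v_\e(t)\to0$ for each $t$. The right side of \eqref{stab} then tends to zero uniformly in $t$, so $\one_{\{T<\tau_R\}}\int_0^T|X-X^0|\,dt=o_P(1)$. Letting $R\to\infty$ completes the proof.
\end{proof}

\begin{remark}\label{noises}
Let $Z=\sum_kq_kZ_ke_k$ be cylindrical, with $Be_k=-\mu_ke_k$. Then (A2) means that $\sum q_k^\beta\mu_k^{-a\beta}$ and $\sum q_k^\beta/\mu_k$ are finite. For $\beta>1$ take $a=1/\beta$; this is exactly the condition on $Z$ in \cite{BYY}. Every symmetric $\beta$-stable process in $G$ satisfies (A2) with $a=0$.

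Every $H$-valued L\'evy process $L$ satisfies (A3) with $\theta=1/2$: discard the jumps larger than $n$ and use It\^o's isometry. Now let $L=\sum_k\beta_kL_ke_k$ be cylindrical symmetric $\alpha$-stable, $\alpha\in(0,2)$, with $Ae_k=-\lambda_ke_k$ and $\lambda_k>0$. Suppose that
\[
\sum_k\beta_k^\alpha\lambda_k^{\alpha\theta_0-(\alpha\wedge1)}<\infty,\qquad0<\theta_0<\min\{1,1/\alpha\}.
\]
Then (A3) holds for every $\theta<\theta_0$. For $\alpha>1$ this is the condition of \cite{BYY}, and the bound is in the proof of Lemma 2.2 there. For $\alpha\le1$, let $E_n$ be the event that no $\beta_kL_k$ has a jump larger than $n\lambda_k^{1-\theta_0}$ in $[0,T+1]$. Then $\PP(E_n^c)\lesssim n^{-\alpha}$. For $p>1$ close to $1$, the $L^p$ inequality for compensated Poisson integrals gives
\[
\E[\one_{E_n}|w(t)-w(s)|^p]\lesssim\sum_k\beta_k^\alpha(n\lambda_k^{1-\theta_0})^{p-\alpha}\min\{|t-s|,\lambda_k^{-1}\}\le C_n|t-s|^{1-p(1-\theta_0)} .
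\]
\end{remark}

\begin{remark}\label{drift}
By \eqref{comp}, $\bar b$ is Lipschitz if $\kappa>1$, if $f$ is globally Lipschitz, or if $b$ does not depend on $y$. By Lemma \ref{Lexc}, $D$ is Lipschitz if $\kappa<1$. For $\kappa\ge1$ it suffices that $(J-J_0)(\cdot,z)$ has Lipschitz constant $O(\|z\|^{2\gamma})$ for $\|z\|\le1$. This holds in each of the following cases:
\begin{itemize}
\item[(a)] $f_\infty$ does not depend on $x$ (automatic for $\gamma<1$), and $g_\infty(\cdot,y)$ has a derivative that is $C|y|^\gamma$-Lipschitz;
\item[(b)] $\gamma=1$, $f_\infty(x,y)=Q_1(x)y$ and $g_\infty(x,y)=Q_2(x)y$, where $Q_1,Q_2$ have Lipschitz derivatives.
\end{itemize}
Indeed, differentiate \eqref{exc} in $x$. Both $\xi-x$ and $\partial_x\xi-\mathrm{Id}$ are $O(\|z\|^\gamma)$ uniformly in time. In case (b), \eqref{comp} shows in addition that, in $L^1(0,\infty)$, $\partial_x\eta$ is $O(\|z\|)$, while $\eta-\eta_0$ and $\partial_x\eta-\partial_x\eta_0$ are $O(\|z\|^2)$. Differentiating \eqref{J} then gives $\partial_x(J-J_0)=O(\|z\|^{2\gamma})$.
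\end{remark}

\begin{example}[Neither It\^o nor Marcus]
Take $H=\R$, $G=\R^2$, $A=0$, $B=-\mathrm{Id}$, $b=0$, $L=0$ and $Z=(Z_1,0)$, with any $\beta\in(0,2)$. Let $f(x,y)=(0,\sigma(x)y_1)$ and $g(x,y)=y_1+y_2$, where $\sigma\in C_b^2(\R)$ and $|\sigma|\le1/2$. All the assumptions hold with $\gamma=1$. For a jump $z$ of $Z_1$, we have $J_0=(1+\sigma(x))z$ and $J=z+z\int_0^\infty\sigma(\xi(t))e^{-t}dt$. Also,
\[
\xi(t)-x=z(1-e^{-t})+\sigma(x)z(1-e^{-t}-te^{-t})+O(z^2).
\]
Hence
\[
J(x,z)=(1+\sigma(x))z+\tfrac14\sigma'(x)(2+\sigma(x))z^2+O(|z|^3).
\]
Freezing the slow variable suggests the equation $dX=(1+\sigma(X))\,dZ_1$. The coefficient of $z^2$ would be $0$ in its It\^o interpretation and $\frac12\sigma'(1+\sigma)$ in its Marcus interpretation. The true limit differs from both whenever $\sigma$ is not constant.
\end{example}

\begin{example}[A heat equation with white fast noise]
Let $\Delta$ be the Dirichlet Laplacian in $H=L^2(0,\pi)$, with orthonormal eigenfunctions $e_k$. Let $Z=\sum_kZ_ke_k$ with $\beta\in(1,2)$, and let $\sigma\in C_b^2(\R)$ act pointwise. Consider
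\[
\partial_tX^\e=\Delta X^\e+\e^{1/\beta-1}\sigma(X^\e)Y^\e,\qquad dY^\e=\e^{-1}\Delta Y^\e dt+\e^{-1/\beta}dZ .
\]
Take $G=\mathcal D((-\Delta)^{s/2})$ with $1/2<s<1/\beta$. Then $G\subset L^\infty$, which gives (A5), and $\sum k^{s\beta-2}<\infty$, which gives (A2). At each point of $(0,\pi)$, $x+J(x,z)$ is the flow of $\sigma$ started at $x$ and run for time $(-\Delta)^{-1}z$. This time is $O(\|z\|)$ uniformly in space, so $J-J_0$ has Lipschitz constant $O(\|z\|^2)$ for $\|z\|\le1$, and (A6) holds. The limit is the Marcus equation $dX=\Delta X\,dt+\sigma(X)\diamond d((-\Delta)^{-1}Z)$.
\end{example}

\begin{remark}
The process $X^\e-w$ is continuous, while $X^0-w$ has jumps unless $J$ vanishes along it. So the convergence in Theorem \ref{main} cannot in general be uniform in time.
\end{remark}

\section{SPDEs with Lipschitz coupling: deviations and failure of averaging}\label{s3}

We now couple \eqref{fast} with the slow equation of \cite{BYY},
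\begin{equation}\label{slow2}
dX^\e=\{AX^\e+b(X^\e,Y^\e)\}dt+dL,\qquad X^\e(0)=x_0 .
\end{equation}
Assumptions (A5) and (A6) are replaced by the following.
\begin{itemize}
\item[(B1)] $b$ and $f$ are globally Lipschitz, and $b$ has order $\gamma$.
\item[(B2)] The profiles $b_\infty$ and $f_\infty$ exist.
\end{itemize}
The choice $\gamma=1$ is always allowed in (B1). The profiles do not depend on $x$. Define $J_0(z)$ by \eqref{J} with $b_\infty$ in place of $g_\infty$, and for $\kappa<2$ put
\[
S(t)=\int_0^t\int J_0(z)\,N^c(ds,dz).
\]
Since $J_0(rz)=r^\gamma J_0(z)$ for $r>0$, $S$ is a $\kappa$-stable L\'evy process in $H$. It need not be symmetric. By \eqref{comp}, the stationary frozen solutions satisfy
\begin{equation}\label{statlip}
|\eta^x-\eta^{x'}|\lesssim\rho|x-x'| .
\end{equation}
Hence $\av b$ is Lipschitz, uniformly in $\e$.

\begin{theorem}\label{second}
Let \textup{(A1)--(A4)} and \textup{(B1)} hold.

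\textup{(i)} If $\kappa>1$, then $X^\e\cv\bar X$, where $d\bar X=\{A\bar X+\bar b(\bar X)\}dt+dL$ and $\bar X(0)=x_0$.

\textup{(ii)} If $\kappa<2$, $\theta>1-1/\kappa$ and \textup{(B2)} holds, then $\e^{1/\kappa-1}(X^\e-\widetilde X^\e)\cv0$, where
\begin{equation}\label{corrected}
d\widetilde X^\e=\{A\widetilde X^\e+\av b(\widetilde X^\e)\}dt+dL+\e^{1-1/\kappa}dS,\qquad\widetilde X^\e(0)=x_0 .
\end{equation}
\end{theorem}

\begin{proof}
In (i), if $\kappa\ge2$, increase $\gamma$ to a value in $(\beta/2,\beta\wedge1)$. So we may assume $\kappa<2$. Take any $\chi\in(1/2,\min\{1,1/\kappa\})$.

Let $Y_*$ solve \eqref{fast} with $X$ replaced by $0$. Then $|Y_*|\lesssim\bar y/\rho$, and \eqref{comp} gives $\int_0^t|Y-Y_*|\,ds\lesssim\int_0^t|X|\,ds$. Therefore
\[
\int_0^t|b(X,Y)|\,ds\lesssim\rho^{-\gamma}\int_0^T\bar y^{\,\gamma}ds+\int_0^t|X|\,ds .
\]
Also $|X(t)|\le|x_0|+|w(t)|+\int_0^t|b(X,Y)|\,ds$. By \eqref{chi}, \eqref{mk} and Gronwall's lemma,
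\begin{equation}\label{apriori}
\int_0^T|b(X,Y)|\,ds=O_P(\e^{\chi-1/\kappa}).
\end{equation}
It follows that $\rho^\gamma\hX\to0$ in measure. Together with \eqref{tail}, it also follows that $\max_i|X(t_i)|$ and $\max_i|Y(t_i)|$ are polynomially bounded.

Put $\widehat Y=\hy/\rho$. By \eqref{comp},
\[
|Y(s)-\widehat Y(s)|\lesssim e^{-\mu(s-\us)/\e}|Y(\us)|+\frac1\e\int_{\us}^se^{-\mu(s-u)/\e}|X(u)-X(\us)|\,du .
\]
The first term has integral $O_P(\e)$ over $[0,T]$. Using (A3), \eqref{osc} and \eqref{apriori}, we obtain
\[
\int_0^T\{|X-\hX|+|Y-\widehat Y|\}\,ds=O_P\bigl(h^\theta+h\log(1/h)\,\e^{\chi-1/\kappa}\bigr)=O_P(h^\theta)+o_P(\e^{1-1/\kappa}).
\]
Let $F$ be as in Lemma \ref{Lfrozen} with $\varphi=b$. Since $b$ and $\av b$ are uniformly Lipschitz,
\[
X(t)=e^{tA}x_0+w(t)+\int_0^te^{(t-s)A}\av b(X(s))\,ds+\e^{1-1/\kappa}F(t)+\mathcal E(t),
\]
where $\sup_t|\mathcal E(t)|=O_P(h^\theta)+o_P(\e^{1-1/\kappa})$.

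In case (i), $\av b=\bar b$, and $\e^{1-1/\kappa}F+\mathcal E\cv0$ by Lemma \ref{Lfrozen}(i). In case (ii), $h^\theta=o(\e^{1-1/\kappa})$, so Lemma \ref{Lfrozen}(ii) gives
\[
F+\e^{1/\kappa-1}\mathcal E\cv S_A,\qquad S_A(t):=\int_0^te^{(t-s)A}dS(s).
\]
In both cases, subtract the comparison equation and apply Gronwall's lemma pathwise.
\end{proof}

Let $Y^x$ denote the value at time $0$ of the stationary solution of $dY=\{BY+f(x,Y)\}dt+dZ$, with the same noise for all $x$. By \eqref{statlip},
\[
b^*(x):=\E[b(x,Y^x)-b(0,Y^0)]
\]
is well defined and Lipschitz, even when $b(x,Y^x)$ has no mean.

\begin{corollary}\label{cor}
Assume the hypotheses of Theorem \ref{second}\textup{(ii)}.

\textup{(i)} Let $1<\kappa<2$ and let $\bar b$ be G\^ateaux differentiable. Then $\e^{1/\kappa-1}(X^\e-\bar X)\cv U$, where
\[
dU=\{AU+\bar b'(\bar X)U\}dt+dS,\qquad U(0)=0 .
\]

\textup{(ii)} Let $\kappa=1$ and let $b(0,\cdot)$ and $f(0,\cdot)$ be odd. Then $X^\e\cv X^*$, where
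\[
dX^*=\{AX^*+b^*(X^*)\}dt+dL+dS,\qquad X^*(0)=x_0 .
\]

\textup{(iii)} Let $\kappa<1$ and $S\ne0$. Then $\e^{1/\kappa-1}\int_0^T|X^\e|\,dt$ and its reciprocal are both $O_P(1)$. In particular, $\int_0^T|X^\e|\,dt\to\infty$ in probability.
\end{corollary}

\begin{proof}
It suffices to prove each statement for $\widetilde X^\e$.

(i) Put $\delta=\e^{1-1/\kappa}$ and $U^\e=\delta^{-1}(\widetilde X^\e-\bar X)$. Gronwall's lemma gives
\[
\sup_{t\le T}|U^\e-U|\lesssim\int_0^T\bigl|\delta^{-1}\{\bar b(\bar X+\delta U)-\bar b(\bar X)\}-\bar b'(\bar X)U\bigr|\,ds .
\]
The integrand tends to zero and is bounded by $C|U|$, which is a.s.\ integrable.

(ii) By symmetry, $\av b(0)=0$. By \eqref{resp}, removing the jumps with $\|z\|>R$ changes $Y^x$ by at most the sum of $\|z\|\K(-u)$ over the atoms with $u<0$ and $\|z\|>R$. This sum is a.s.\ finite for $R=1$, so it tends to zero as $R\to\infty$. By \eqref{statlip} and bounded convergence, $\av b(x)=\av b(x)-\av b(0)\to b^*(x)$ for every $x$. Gronwall's lemma and dominated convergence give $\widetilde X^\e\cv X^*$.

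(iii) Here $\av b$ does not depend on $\e$. The mild form of \eqref{corrected} gives
\[
\e^{1-1/\kappa}\int_0^T|S_A|\,dt\lesssim1+\int_0^T\{|w|+|\widetilde X^\e|\}\,dt,
\]
and Gronwall's lemma gives $\int_0^T|\widetilde X^\e|\,dt=O_P(\e^{1-1/\kappa})$. A nonzero stable process has jumps in $(0,T)$ a.s., and $S_A$ has the same jumps. Hence $\int_0^T|S_A|\,dt>0$ a.s.
\end{proof}

\begin{remark}
For a drift of linear growth, $\kappa=\beta$. When $S\ne0$, the threshold for averaging is therefore $\beta=1$, whatever the index of the slow noise. At the threshold, the limit in (ii) still depends on the fast noise. For a bounded Lipschitz drift, Theorem \ref{second}(i) applies to all $\alpha,\beta\in(0,2)$, with noises as in Remark \ref{noises}. This answers the question on indices below one raised at the end of \cite{BYY}.
\end{remark}

\begin{remark}
Nemytskii operators on $L^2$ of a bounded domain satisfy (B1) and (B2) whenever the underlying scalar functions do. If $b$ and $f$ are G\^ateaux differentiable, then so is $\bar b$. Indeed, by \eqref{comp} the difference quotients of $x\mapsto Y^x$ are bounded and converge to the solution of the linearized equation. Thus Corollary \ref{cor}(i) needs one derivative of the coefficients, whereas the upper bound of order $\e^{1-1/\beta}$ in \cite{SX} uses three.
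\end{remark}

\begin{remark}
We have not treated deviations or homogenization for $\kappa\ge2$, where Gaussian limits are expected. Nor have we treated fast drifts that violate the contraction condition (A4), such as the non-Lipschitz power drifts of \cite{ZLW}.
\end{remark}

\end{document}
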